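# Optimal rates and efficiency of semiparametric GEE in partially linear single-index models for longitudinal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parametric part of a partially linear single-index model for longitudinal data with an arbitrary error covariance matrix $V$. For a link function of smoothness $s\ge2$, we construct a semiparametric generalized estimating equations (SGEE) estimator that is asymptotically normal when the norm of the weight matrix is of smaller order than its trace to the power $2s/(2s+1)$. This condition is sharp. With weights dominated by $V^{-1}$, the cluster sizes are unrestricted. A ridge modification of $V^{-1}$ attains an explicit rate for every $V$, and this rate is minimax for Gaussian errors under a spectral condition. We also characterize the covariance matrices for which the generalized least squares bound is attainable. For continuous-time AR(1) errors, the optimal rate is faster than the square root of the number of observations, and an estimator that does not use the covariance parameters attains the exact constant.

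## 1. Introduction

Consider the model
$$Y_{ij}=Z_{ij}^\top\beta+\eta(X_{ij}^\top\theta)+e_i(t_{ij}),\qquad i=1,\dots,n,\quad j=1,\dots,m_i,\tag{1.1}$$
where $\beta\in\mathbb R^d$, $\theta\in\mathbb R^p$ is a unit vector and the link $\eta$ is unknown. It is the longitudinal version of the model of Carroll et al. (1997). Put $N=\sum_im_i$ and $\xi=(\beta^\top,\theta^\top)^\top$.

Chen, Li, Liang and Wang (2015), henceforth CLLW, proved that an SGEE estimator of $\xi$ is asymptotically normal at a rate $\omega^{1/2}$, for both sparse and dense data. Their Theorem 1 assumes i.i.d. covariates independent of the errors, weight matrices with bounded eigenvalues, and $\max_im_i=o(\omega^{1/4})$. The rate is therefore at most $N^{1/2}$. Their Remark 2 leaves efficiency open.

Efficient estimators for clustered partially linear models were given by Wang, Carroll and Lin (2005), Huang, Zhang and Zhou (2007) and Cheng, Zhou and Huang (2014). Cai and Wang (2019) did the same for model (1.1) with sparse data. Cheng, Honda and Li (2016) and Young and Shah (2024) treat related models with estimated weights and growing clusters, under bounds on cluster sizes and eigenvalues. These papers allow dependent covariates, which we do not. In spatial regression, Bolin and Wallin (2024) and Datta and Stein (2025) study the information that a rough covariate carries when the error is continuous.

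Bounded eigenvalues are a real restriction. If $e_i(\cdot)$ is continuous and the visit times are random, some visits nearly coincide and $\|V^{-1}\|$ diverges. These visits are the most informative ones, but the unknown link limits their use. We quantify this effect under the covariate design of CLLW. Throughout,
$$q=\frac{2s}{2s+1},$$
so that $q=4/5$ for a twice differentiable link. Our results are as follows.

1. For weights $W\le CV^{-1}$, asymptotic normality requires only $\|W\|=o\{(\operatorname{tr}W)^q\}$. The number and sizes of the clusters are unrestricted (Theorem 1).
2. Let $\omega_*$ solve $\omega_*=\operatorname{tr}(V+\omega_*^{-q}I)^{-1}$. The rate $\omega_*^{1/2}$ is attainable for every $V$. For Gaussian errors it is optimal under a spectral condition (Theorem 2).
3. For Gaussian errors, the generalized least squares (GLS) bound is attainable if and only if $\omega_*/\operatorname{tr}V^{-1}\to1$ (Theorem 3).
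4. For AR(1) errors and $m_i=m\ge2$, the optimal rate is $(nm^2\log N)^{1/2}$. If $m$ is bounded, exactly the fraction $q$ of the GLS information can be used (Theorem 4).

Section 2 defines the estimator, and Section 3 gives its theory. Section 4 treats continuous error processes, and Section 5 concludes. Assumptions and proofs are in Appendices A and B.

## 2. Estimation methodology

Stack the observations and index them by $a=1,\dots,N$. Limits are taken as $N\to\infty$, and $n$ need not grow. We condition on the observation times and write $V=\operatorname{Cov}(e)$. Let $W$ be a nonrandom positive semi-definite $N\times N$ weight matrix, and put $\omega=\operatorname{tr}W$. For matrices, $\|\cdot\|$ is the operator norm. The parameter sets $\mathcal B$, $\Theta$, the index range $\mathcal U$ and the Hölder ball $\mathcal H$ are defined in Appendix A.

Fix an integer $K$ and a set $S$ of $K$ observations. Let $(\widetilde\beta,\widetilde\theta,\widetilde\eta)$ minimize over $\mathcal B\times\Theta\times\mathcal H$ the sample variance of
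$$Y_a-Z_a^\top\beta-\eta(X_a^\top\theta),\qquad a\in S.$$
Write $\widetilde g$ for the derivative of $\widetilde\eta$.

Given a unit vector $\theta$, put $U_a=X_a^\top\theta$. Let $\mathcal S\subset\mathbb R^N$ be spanned by the coordinate vectors indexed by $S$ and the vectors $(f(U_a))_{a\le N}$, where $f$ is a piecewise polynomial of degree $\lceil s\rceil-1$ on $K$ equal subintervals of $\mathcal U$. Let $P$ be the orthogonal projection onto $W^{1/2}\mathcal S$, and set
$$A=W^{1/2}(I-P)W^{1/2}.$$
Thus $A$ profiles out the link by weighted series regression, as in Huang, Zhang and Zhou (2007). It also removes the pilot observations.

Let the columns of $B_\theta$ be an orthonormal basis of $\theta^\perp$, and let $D$ have rows $(Z_a^\top,\widetilde g(U_a)X_a^\top B_\theta)$. One SGEE update is
$$\binom{\beta^+}{\vartheta^+}=(D^\top AD)^{-1}D^\top AY,\qquad \theta^+=\frac{\theta+B_\theta\vartheta^+}{\|\theta+B_\theta\vartheta^+\|}.\tag{2.1}$$
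It is defined arbitrarily if the inverse does not exist.

Put $\delta_k=\max(K^{-k/20},\omega^{-1/2})$ and start from $\widetilde\theta$. For $k=1,\dots,\lceil20s\rceil+10$, round the current $\theta$ to the nearest point of a fixed maximal $\delta_k$-separated subset of the unit sphere, and apply (2.1). The last update is our estimator $\widehat\xi$. The rounding is Le Cam's discretization device [van der Vaart (1998), Section 5.7].

## 3. Theoretical properties

Fix $(\xi_0,\eta_0)$. Let $\rho_Z(u|\theta)=\mathrm E(Z|X^\top\theta=u)$, define $\rho_X$ likewise, and let $\Lambda$ be the matrix with rows $\Lambda_a^\top$, where
$$\Lambda_a=\binom{Z_a-\rho_Z(X_a^\top\theta_0|\theta_0)}{\dot\eta_0(X_a^\top\theta_0)\{X_a-\rho_X(X_a^\top\theta_0|\theta_0)\}}.$$
Put $\Omega=\mathrm E\Lambda_a\Lambda_a^\top$, with Moore–Penrose inverse $\Omega^+$.

A sequence of true values $(\xi_N,\eta_N)\in\mathcal B\times\Theta\times\mathcal H$ is *admissible* if $\xi_N\to\xi_0$ and $\|\eta_N-\eta_0\|_\infty\to0$. Assumptions 1–4 are in force throughout, and upper bounds hold along every admissible sequence. Define
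$$\tau=\max(1,\|W^{1/2}VW^{1/2}\|),\qquad \kappa=K\tau\|W\|/\omega.$$

**Theorem 1.** *Suppose that $\omega\to\infty$, $\operatorname{tr}(WVW)=O(\omega)$, $K\ge\omega^{1-q}$ and $\tau=o(K)$.*

*(i) There is a constant $\kappa_0>0$, not depending on $V$ or $W$, such that $\limsup\kappa\le\kappa_0$ implies $\widehat\xi-\xi_N=O_P(\omega^{-1/2})$.*

*(ii) If $\kappa\to0$, then*
$$\omega^{1/2}(\widehat\xi-\xi_N)=\omega^{-1/2}\Omega^+\Lambda^\top We+o_P(1).\tag{3.1}$$

*(iii) If, in addition, $\|We\|^2/\omega\to\sigma_W^2$ and $\max_a(We)_a^2/\omega\to0$ in probability, then*
$$\omega^{1/2}(\widehat\xi-\xi_N)\xrightarrow{d}\mathrm N(0,\sigma_W^2\Omega^+).$$
*For Gaussian errors, both conditions follow from $\operatorname{tr}(WVW)/\omega\to\sigma_W^2$.*

**Remark 1.** The leading term in (3.1) is that of CLLW, so their limit law follows under the Lindeberg condition that they invoke. For bounded weights, $\tau\le C\max_im_i$ when subjects are independent. Taking $K=\lceil\omega^{1/2}\rceil$ then relaxes their condition $\max_im_i=o(\omega^{1/4})$ to $o(\omega^{1/2})$. If $\tau=O(1)$, as when $W\le CV^{-1}$, the choice $K=\lceil\omega^{1-q}\rceil$ reduces the conditions of (ii) to $\omega\to\infty$ and
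$$\|W\|=o(\omega^q).\tag{3.2}$$

We next choose the weights. For $\lambda>0$ let
$$F(\lambda)=\operatorname{tr}(V+\lambda I)^{-1}.$$
This function is decreasing and convex, and $\lambda F(\lambda)$ is nondecreasing. Hence $F(\lambda)=\lambda^{-1/q}$ has a unique root $\lambda_*$. Put $\omega_*=F(\lambda_*)$, so that $\lambda_*=\omega_*^{-q}$. Jensen's inequality gives $F(\lambda)\ge N/(C+\lambda)$, and so $\omega_*\ge N/C$.

The equation has a simple meaning. Approximating the link on $K$ cells acts like extra noise of variance $\lambda=K^{-2s}$. It also uses up about $K$ of the $\lambda F(\lambda)$ effective dimensions of the weight matrix.

We use two conditions on the spectrum:
$$F(\lambda)\le C\omega_*(\lambda_*/\lambda)^{1/2}\quad\text{for all }0<\lambda\le\lambda_*,\tag{3.3}$$
$$F(b\lambda_*)/\omega_*\to1\quad\text{for every fixed }b>0.\tag{3.4}$$
Fix a vector $c$ with $c^\top\Omega^+c>0$. The local risk of an estimator $\check\xi$ at normalization $w$ is
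$$\mathcal R(\check\xi;w)=\sup_{M>0}\ \sup_{\text{admissible sequences}}\ \limsup_{N}\ \mathrm E\min\{w[c^\top(\check\xi-\xi_N)]^2,M\}.$$
In the lower bounds, $\check\xi$ may depend on $V$ and on the law of the covariates.

**Theorem 2.** *Let $\widehat\xi$ use $W=(V+b\lambda_*I)^{-1}$ and $K=\lceil\omega^{1-q}\rceil$.*

*(i) For every sequence $V$ and every sufficiently large constant $b$, $\widehat\xi-\xi_N=O_P(\omega_*^{-1/2})$.*

*(ii) If the errors are Gaussian and (3.3) holds, there is $\epsilon>0$ such that every estimator satisfies*
$$\liminf_N\mathrm P\{\omega_*^{1/2}|c^\top(\check\xi-\xi_N)|>\epsilon\}\ge\epsilon$$
*along some admissible sequence.*

*(iii) If (3.4) also holds, every estimator has $\mathcal R(\check\xi;\omega_*)\ge c^\top\Omega^+c$. If $b\to\infty$ slowly enough, then $\omega_*^{1/2}(\widehat\xi-\xi_N)\xrightarrow{d}\mathrm N(0,\Omega^+)$, so the bound is attained.*

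**Remark 2.** Part (ii) is false without a condition such as (3.3). Take $d=p=1$ and $s=2$, with $X$ uniform and $Z$ an independent standard normal variable. Let there be one subject, whose error is a random intercept. Then $\omega_*\asymp N^5$. However, some three values of $X$ lie within $O_P(N^{-3/2})$ of each other. The unit contrast on these observations that annihilates affine functions of $X$ estimates $\beta$ with error $O_P(N^{-3})$.

The GLS weight $W=V^{-1}$ formally gives the covariance $\Omega^+/\operatorname{tr}V^{-1}$. The next theorem needs no spectral condition.

**Theorem 3.** *Let the errors be Gaussian with any nonsingular covariance $V$. Every estimator satisfies*
$$\mathcal R(\check\xi;\operatorname{tr}V^{-1})\ge c^\top\Omega^+c.$$
*Some estimator attains equality if and only if $\omega_*/\operatorname{tr}V^{-1}\to1$. In that case the estimator of Theorem 2(iii) does.*

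**Remark 3.** If $\|V^{-1}\|=O(1)$, then $F(0)-\omega_*\le\lambda_*\|V^{-1}\|F(0)=o\{F(0)\}$. Thus, for Gaussian errors, the limit law in Corollary 1 of CLLW is efficient. This answers the question in their Remark 2 for that case.

Theorem 3 also shows that $o$ cannot be replaced by $O$ in (3.2), for any estimator. Let $V$ be diagonal, with $\lfloor N^{1-q}\rfloor$ entries equal to $N^{-q}$ and the rest equal to one. Then $\operatorname{tr}V^{-1}\sim2N$ and $\|V^{-1}\|=N^q$. Since $\lambda_*\ge(2N)^{-q}$, we have $\limsup\omega_*/\operatorname{tr}V^{-1}<1$.

## 4. Weight matrices for continuous error processes

Let the $e_i(\cdot)$ be independent copies of a centered Gaussian process on a compact interval $\mathcal T$. Let the $t_{ij}$ be i.i.d. with a bounded density $f_T$, independent of the processes. Suppose that, for some $0<\alpha<2$ and all $0<x\le|\mathcal T|$,
$$\mathrm E\{e(t)-e(u)\}^2\le C|t-u|^\alpha,\qquad \operatorname{Var}\{e(t)\mid e(u):|u-t|\ge x\}\ge x^\alpha/C.\tag{4.1}$$
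Fractional Brownian motion of index $\alpha/2$ satisfies (4.1) away from the origin [Pitt (1978)]. The AR(1) process, with covariance $\sigma^2e^{-\phi|t-u|}$, satisfies it with $\alpha=1$.

Let the $m_i\ge2$ be arbitrary, with $\Pi=\sum_im_i(m_i-1)\to\infty$. The statements about $V$ below hold in probability over the observation times.

**Theorem 4.** *(i) Condition (3.3) holds with a constant that is $O_P(1)$, and*
$$\omega_*\asymp\begin{cases}\sum_im_i^{1+\alpha},&0<\alpha<1,\\ \Pi\log\Pi,&\alpha=1,\\ \Pi^{\alpha(2s+1)/(2s+\alpha)},&1<\alpha<2.\end{cases}$$

*(ii) For AR(1) errors, (3.4) holds, and*
$$\omega_*\sim\frac{\int f_T^2}{\phi\sigma^2}\sum_im_i(m_i-1)\log\frac{\Pi^q}{m_i},\qquad \operatorname{tr}V^{-1}\sim\frac{\int f_T^2}{\phi\sigma^2}\sum_im_i(m_i-1)\log\frac{\Pi}{m_i}.$$

*(iii) For AR(1) errors, let $R$ be block diagonal with entries $e^{-|t_{ij}-t_{ik}|}$. Take $W=(R+\Pi^{-q}I)^{-1}$ and $K=\lceil\omega^{1-q}\rceil$. Then, whatever $(\sigma,\phi)$,*
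$$\omega_*^{1/2}(\widehat\xi-\xi_N)\xrightarrow{d}\mathrm N(0,\Omega^+).$$

**Remark 4.** For AR(1) errors the GLS bound is never attainable. When $s=2$, the attainable fraction of the GLS information is $4/5$ for bounded cluster sizes and $3/5$ for a single long series. The estimator in (iii) attains this fraction without estimating the covariance. It can do so because only $\phi\sigma^2$ matters locally [cf. Ying (1991)], and this product acts as a scale factor.

## 5. Conclusions and discussions

The optimal SGEE weight is the inverse covariance with a ridge determined by the smoothness of the link. The ridge is negligible for well-conditioned covariances, but it changes the constant or the rate for continuous errors.

Several limitations remain. Our estimator differs from the local linear estimator of CLLW, and we make no claim about theirs. The fast rates rely on independence of the covariates across visits. We take $s$ as known and, as in Theorem 1 of CLLW, the weights as given. We have not determined the minimax rate when (3.3) fails.

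## Appendix A: Regularity conditions

The letter $C$ denotes positive constants that do not depend on $N$.

**Assumption 1.** The pairs $(X_a,Z_a)$ are i.i.d. copies of $(X,Z)$, independent of the errors and times. The vector $X$ is bounded, and $\mathrm E(\|Z\|^2|X)\le C$. Given the times, $\mathrm Ee=0$ and $\max_aV_{aa}\le C$.

Let $\mathcal U$ be a compact interval containing $X^\top\theta$ for all unit vectors $\theta$.

**Assumption 2.** For unit vectors $\theta$ near $\theta_0$, the density of $X^\top\theta$ is bounded by $C$. The functions $\rho_Z(\cdot|\theta)$ and $\rho_X(\cdot|\theta)$ have versions on $\mathcal U$ that are bounded by $C$ and $C$-Lipschitz.

**Assumption 3.** Let $s\ge2$ and $\underline s=\lceil s\rceil-1$. Let $\|g\|_s$ be the sum of $\max_{j\le\underline s}\|g^{(j)}\|_\infty$ and the Hölder constant of order $s-\underline s$ of $g^{(\underline s)}$ on $\mathcal U$. Then $\mathcal H=\{g:\|g\|_s\le L\}$ and $\|\eta_0\|_s<L$.

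**Assumption 4.** The points $\beta_0$ and $\theta_0$ are interior to compact subsets $\mathcal B$ of $\mathbb R^d$ and $\Theta$ of the unit sphere. The matrix $\Omega$ has rank $d+p-1$. If $(\beta,\theta,g)\in\mathcal B\times\Theta\times\mathcal H$ and
$$Z^\top(\beta-\beta_0)+g(X^\top\theta)-\eta_0(X^\top\theta_0)$$
is almost surely constant, then $(\beta,\theta)=(\beta_0,\theta_0)$.

**Remark 5.** Relative to the conditions listed by CLLW, we add the conditional moment bound and the Lipschitz property of $\rho_X$. We also make identifiability and the uniformity of constants explicit. We do not need independence across subjects, moments of order above two, or a lower bound on the index density. The null space of $\Omega$ is spanned by $(0^\top,\theta_0^\top)^\top$. Since $\mathcal H$ is compact in $C^1$, $\dot\eta_N\to\dot\eta_0$ uniformly along admissible sequences.

## Appendix B: Proofs of the main results

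### B.1. Two preliminary lemmas

**Lemma 1.** *For $\rho=\rho_Z$ or $\rho_X$, and $\theta$ near $\theta_0$,*
$$\mathrm E\|\rho(X^\top\theta|\theta)-\rho(X^\top\theta_0|\theta_0)\|^2\le C\|\theta-\theta_0\|.$$

*Proof.* Let $G$ be a coordinate of $X$ or $Z$. Let $G_\theta$ and $G_0$ be its conditional means given $X^\top\theta$ and $X^\top\theta_0$. Then
$$\mathrm E(G_\theta-G_0)^2=\mathrm E(G-G_0)G_\theta+\mathrm E(G-G_\theta)G_0.$$
By the Lipschitz property, $G_\theta$ is within $C\|\theta-\theta_0\|$ of a function of $X^\top\theta_0$, and such functions are orthogonal to $G-G_0$. The second term is handled symmetrically. ∎

**Lemma 2.** *If $K\to\infty$, then $\|\widetilde\theta-\theta_N\|=O_P(K^{-1/4})$ and $\int(\widetilde g-\dot\eta_N)^2\,d\mathrm P_{X^\top\theta_N}=O_P(K^{-1/10})$.*

*Proof.* For $(\beta,\theta,g)\in\mathcal B\times\Theta\times\mathcal H$, put $f=Z^\top(\beta-\beta_N)+g(X^\top\theta)-\eta_N(X^\top\theta_N)$. We claim that, for large $N$,
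$$\operatorname{Var}f\ge\|\xi-\xi_N\|^2/C.\tag{B.1}$$
Otherwise the ratio of $\operatorname{Var}f$ to $\|\xi-\xi_N\|^2$ tends to zero along a sequence. Compactness and Assumption 4 force $\xi\to\xi_0$ along it. Conditioning on $X^\top\theta$, expanding $\eta_N$ and using Lemma 1 gives
$$\operatorname{Var}f\ge(\xi-\xi_N)^\top\Omega(\xi-\xi_N)-o(\|\xi-\xi_N\|^2).$$
This is a contradiction, because $\theta-\theta_N$ is asymptotically orthogonal to $\theta_0$.

The functions $x\mapsto g(x^\top\theta)$ are uniformly bounded, with sup-norm entropy $O(\epsilon^{-1/s})$. The same holds for their pairwise products. Apply symmetrization and Dudley's entropy bound, conditionally on the multipliers $e_a$ or $Z_a$ [van der Vaart and Wellner (1996), Theorem 2.7.1 and Corollary 2.2.8]. For sample moments over $S$ this gives, uniformly in $f$,
$$\widehat{\operatorname{Cov}}(e,f)=O_P(K^{-1/2}),\qquad \widehat{\operatorname{Var}}f=\operatorname{Var}f+O_P(K^{-1/2})+o_P(1)\|\beta-\beta_N\|^2.$$
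The minimizer satisfies $\widehat{\operatorname{Var}}f\le2\widehat{\operatorname{Cov}}(e,f)$. By (B.1), both its $\operatorname{Var}f$ and $\|\widetilde\xi-\xi_N\|^2$ are $O_P(K^{-1/2})$.

Let $U=X^\top\theta_N$ for an independent copy $X$, and let $f_1$ be $\widetilde\eta-\eta_N$ centered under the law of $U$. It follows that $\int f_1^2\,d\mathrm P_U=O_P(K^{-1/2})$.

The derivative $\dot f_1$ is bounded and Lipschitz. Hence $\{|\dot f_1|>\epsilon\}$ is covered by $O(1/\epsilon)$ intervals on which $|\dot f_1|>\epsilon/2$. In each of them, $\{|f_1|\le\epsilon^4\}$ has length at most $4\epsilon^3$. Since $U$ has a bounded density,
$$\int\dot f_1^2\,d\mathrm P_U\le C\epsilon^2+C\epsilon^{-8}\int f_1^2\,d\mathrm P_U.$$
Take $\epsilon=K^{-1/20}$. ∎

### B.2. Proof of Theorem 1

We use only the rank of $P$, in the spirit of many-terms asymptotics [Cattaneo, Jansson and Newey (2018)]. Assume $\kappa\le1$. Then $K\le N$ and $\|W\|/\omega\to0$. Write $\|x\|_A^2=\operatorname{tr}(x^\top Ax)$.

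We first analyze one update at a nonrandom $\theta$ with $\|\theta-\theta_N\|\le M\delta$, where $\delta=\delta_k$ and $M$ is fixed.

*Step 1: decoupling.* The matrix $A$ does not depend on the covariates indexed by $S$, and its rows indexed by $S$ vanish. We may therefore replace these covariates by independent copies, recompute the corresponding responses and keep the pilot, without changing (2.1). The replacement changes $\Lambda^\top We$ by a term with second moment at most $CK\|WVW\|\le C\kappa\omega$.

All covariates are now i.i.d. and independent of $\mathcal G=\sigma(e,\widetilde g)$. Moreover, $P$ is independent of $e$ and has rank at most $CK$. With $Q=W-A=W^{1/2}PW^{1/2}$,
$$0\le Q\le W,\qquad \operatorname{tr}Q\le CK\|W\|,\qquad \mathrm E\|PW^{1/2}e\|^2\le CK\tau.\tag{B.2}$$
Suppose that, given $\mathcal G$, a vector $x$ has i.i.d. coordinates with variance $v$, and let $\bar x$ be its centered version. Since $A$ annihilates constants,
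$$\|x\|_A^2\le\|\bar x\|_W^2=O_P(\omega v).\tag{B.3}$$

*Step 2: decomposition.* Put $\vartheta=B_\theta^\top\theta_N$, $\zeta=(\beta_N^\top,\vartheta^\top)^\top$ and $J=\operatorname{diag}(I_d,B_\theta)$. Since $\theta_N=\theta+B_\theta\vartheta+O(\delta^2)$, Taylor's formula gives
$$Y=D\zeta+\eta_N(U)+r+e,\qquad |r_a|\le C\delta^2+C\delta\,|\widetilde g(U_a)-\dot\eta_N(U_a)|.$$
Here $C$ may depend on $M$. By Lemma 2, piecewise polynomial approximation and (B.3),
$$\|r\|_A=O_P\{\omega^{1/2}\delta(\delta+K^{-1/20})\},\qquad \|\eta_N(U)\|_A=O_P(\omega^{1/2}K^{-s}).\tag{B.4}$$

Write $D=D_1+D_2$, where $D_2=\mathrm E(D|\mathcal G,U)$. Given $(\mathcal G,U)$, the rows of $D_1$ are independent and centered, with bounded variances. Given $\mathcal G$, the rows of $D_1-\Lambda J$ are i.i.d. and centered, and their variance is $o_P(1)$ by Lemmas 1 and 2.

Each row of $D_2$ is the same Lipschitz function of $U_a$. Subtract a piecewise constant approximation and center the result. This gives $\bar D_2$ with $AD_2=A\bar D_2$, whose rows are $O(K^{-1})$ and are i.i.d. and centered given $\mathcal G$. In particular, $\|\bar D_2\|_W=O_P(\omega^{1/2}/K)$.

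*Step 3: the Gram matrix.* The diagonal part of $\Lambda^\top W\Lambda/\omega$ tends to $\Omega$ by the weighted law of large numbers. The off-diagonal part has variance $O(\operatorname{tr}W^2/\omega^2)=o(1)$. Hence
$$D_1^\top WD_1/\omega=J^\top\Omega J+o_P(1).$$
The off-diagonal part of $\|D_1\|_Q^2$ is likewise $o_P(\omega)$, because $\operatorname{tr}Q^2\le\operatorname{tr}W^2$.

The $a$th row of $D_1$ is bounded by $\Xi_a=C(1+\|Z_a\|)$, and $Q_{aa}\le W_{aa}$. Truncating at a level $M'$ gives
$$\|D_1\|_Q^2/\omega\le CM'^2\kappa+\mathrm E\,\Xi_1^21\{\Xi_1>M'\}+o_P(1).$$
Choose $M'$ large and then $\kappa_0$ small. Under (i), $D^\top AD/\omega\ge\frac12J^\top\Omega J$ with probability tending to one, and the right side is uniformly positive definite. Under (ii), $D^\top AD/\omega=J^\top\Omega J+o_P(1)$. In both cases $\|D\|_A=O_P(\omega^{1/2})$.

*Step 4: the score.* Since $\mathrm E\|We\|^2=O(\omega)$,
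$$D_1^\top We=J^\top\Lambda^\top We+o_P(\omega^{1/2}).$$
Given $(\mathcal G,U)$, the terms $D_1^\top Qe$ and $D_1^\top A\eta_N(U)$ are centered. Their variances are at most
$$C\|W\|\,\|PW^{1/2}e\|^2\qquad\text{and}\qquad C\|W\|\,\|\eta_N(U)\|_A^2,$$
respectively. Both are $O_P(\kappa\omega)$, by (B.2), (B.4) and $\omega\le K^{2s+1}$.

Conditioning on $\mathcal G$ gives $\bar D_2^\top We=O_P(\omega^{1/2}/K)$. The Cauchy–Schwarz inequality gives
$$\bar D_2^\top Qe=O_P\{(\omega\tau/K)^{1/2}\},\qquad \bar D_2^\top A\eta_N(U)=O_P(\omega K^{-s-1}).$$
These three terms are $o_P(\omega^{1/2})$. Bounding $D^\top Ar$ by (B.4), we obtain
$$D^\top A(Y-D\zeta)=J^\top\Lambda^\top We+O_P\{(\kappa\omega)^{1/2}\}+o_P(\omega^{1/2})+O_P\{\omega\delta(\delta+K^{-1/20})\}.\tag{B.5}$$

*Step 5: iteration.* By Step 3 and (B.5), $\vartheta^+=O_P(\delta)$. Therefore
$$\xi^+-\xi_N=J(D^\top AD)^{-1}D^\top A(Y-D\zeta)+O_P(\delta^2)=O_P(\delta_{k+1}).$$
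A ball of radius $M\delta_k$ contains a bounded number of points of the $k$th net. Hence these conclusions hold at any random net point within $O_P(\delta_k)$ of $\theta_N$.

Lemma 2 starts the induction. At the last step $\delta_k=\omega^{-1/2}$, because $K^{s+1/2}\ge\omega^{1/2}$. This proves (i). Part (ii) follows from (B.5) and $J(J^\top\Omega J)^{-1}J^\top\to\Omega^+$.

For (iii), condition on $e$ and apply the Lindeberg theorem to $\sum_a\Lambda_a(We)_a$. For Gaussian errors, $\operatorname{Var}\|We\|^2$ and $\sum_a\mathrm E(We)_a^4$ are both at most
$$3\operatorname{tr}\{(WVW)^2\}\le3\tau\|W\|\operatorname{tr}(WVW)=o(\omega^2).$$
This gives the two conditions in (iii). ∎

### B.3. A lower bound

We use the van Trees method [Gill and Levit (1995)] with a prior on the link, as Golubev and Härdle (2000) did for second-order bounds. Here the direction of differentiation depends on the design.

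Let $e\sim\mathrm N(0,V)$ with $V$ nonsingular. Let $w\to\infty$ and put $K=w^{1-q}$. Assume
$$\operatorname{tr}V^{-1}=O(Kw).\tag{B.6}$$
Set
$$h=(h_\beta^\top,h_\theta^\top)^\top=\frac{\Omega^+c}{c^\top\Omega^+c},\qquad v=h^\top\Omega h=\frac1{c^\top\Omega^+c}.$$
Then $c^\top h=1$ and $h_\theta\perp\theta_0$. For $|t|\le T$, let $\beta_t=\beta_0+tw^{-1/2}h_\beta$, and let $\theta_t$ be $\theta_0+tw^{-1/2}h_\theta$ normalized to unit length.

Fix $b\in(0,1]$ and define
$$\mu_l=bw^{-q}4^{-(s+1)l},\qquad K_l=c_0b^{-1/(2s)}K2^l,\qquad 0\le l\le l_*,$$
where $l_*\ge0$ is such that $\mu_{l_*+1}\le\lambda_{\min}(V)$.

Let $\psi$ be smooth and supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(u-j)^2=1$. Keeping only terms whose support meets $\mathcal U$, put
$$\Delta_\gamma(u)=\sum_{l,j}\mu_l^{1/2}\gamma_{lj}\psi(K_lu-j),\qquad|\gamma_{lj}|\le\pi.$$
Since $\mu_l^{1/2}K_l^s=c_0^s2^{-l}$, a small $c_0$ independent of $b$ ensures $\|\Delta_\gamma\|_s\le(L-\|\eta_0\|_s)/2$. Also, $\|\Delta_\gamma\|_\infty+\|\dot\Delta_\gamma\|_\infty=O(1/K)$.

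For $U_a=X_a^\top\theta_t$, let $\Psi_l$ be the matrix with entries $\psi(K_lU_a-j)-\mathrm E\psi(K_lU_a-j)$. Define
$$\Gamma=\sum_l\mu_l\Psi_l\Psi_l^\top,\qquad x_a=h_\beta^\top\{Z_a-\rho_Z(U_a|\theta_t)\}+\dot\eta_0(U_a)h_\theta^\top\{X_a-\rho_X(U_a|\theta_t)\},$$
$$\mathcal I=\sup_{|t|\le T}\mathrm E\,x^\top(V+\Gamma)^{-1}x.$$
Given $U$, the $x_a$ are independent and centered, with bounded variances. By Lemma 1, $\mathrm Ex_a^2=v+o(1)$ uniformly in $t$.

**Lemma 3.** *If $\limsup\mathcal I/w\le\iota$, then every estimator satisfies, along some admissible sequence,*
$$\liminf_N\mathrm E\min\{w[c^\top(\check\xi-\xi_N)]^2,4T^2\}\ge(\iota+\pi^2/T^2)^{-1}.$$

*Proof.* The function $\varrho(u)=h_\beta^\top\rho_Z(u|\theta_0)+\dot\eta_0(u)h_\theta^\top\rho_X(u|\theta_0)$ is Lipschitz. Mollifying it gives $\varrho_K$ with
$$\|\varrho_K-\varrho\|_\infty\le C/K,\qquad\|\dot\varrho_K\|_\infty\le C,\qquad\|\varrho_K\|_s\le CK^{s-1}.$$
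Take the link
$$\eta_{t,\gamma}=\eta_0-tw^{-1/2}\varrho_K+\Delta_\gamma+\text{constant},$$
where the constant keeps the unconditional mean of $Y_a$ at its value under $(\xi_0,\eta_0)$. The constant is uniformly $o(1)$. Hence every sequence of these parameters is admissible for large $N$.

Let $f(t,\gamma)$ be the mean vector of $Y$ given the covariates. Its Jacobian in $\gamma$ is $\Psi=(\mu_l^{1/2}\Psi_l)_l$, and $\Psi\Psi^\top=\Gamma$. Differentiation in $t$ and Lemma 1 give
$$w^{1/2}\partial_tf=x+y.$$
For fixed $(t,\gamma)$, the $y_a$ are i.i.d. and centered, with $\mathrm Ey_a^2=O(K^{-2}+w^{-1/2})=O(K^{-2})$. By (B.6), $\mathrm E\,y^\top V^{-1}y=o(w)$ uniformly.

Give $t$ the prior density $T^{-1}\cos^2(\pi t/2T)$, which has Fisher information $\pi^2/T^2$. Give the $\gamma_{lj}$ independent prior densities $\pi^{-1}\cos^2(\gamma/2)$, each with Fisher information one. Let $p_N$ be the joint density of $(t,\gamma,Y)$ given the covariates, and define
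$$z=w^{-1/2}\Psi^\top(V+\Gamma)^{-1}x,\qquad\dot\ell=(\partial_t-z^\top\nabla_\gamma)\log p_N.$$
The vector $z$ depends only on $t$ and the covariates.

Let $\check t$ be $w^{1/2}c^\top(\check\xi-\xi_0)$ clipped to $[-T,T]$. Integration by parts gives $\mathrm E(\check t-t)\dot\ell=1$. The scores of the two priors and of the likelihood are uncorrelated, so
$$\mathrm E\dot\ell^{\,2}=\pi^2/T^2+\mathrm E\|z\|^2+\mathrm E\|\partial_tf-\Psi z\|_{V^{-1}}^2.$$
Direct calculation shows that
$$\|z\|^2+\|w^{-1/2}x-\Psi z\|_{V^{-1}}^2=w^{-1}x^\top(V+\Gamma)^{-1}x.$$
Hence $\limsup\mathrm E\dot\ell^{\,2}\le\iota+\pi^2/T^2$, and the Cauchy–Schwarz inequality bounds $\mathrm E(\check t-t)^2$ from below. Finally,
$$|\check t-t|\le\min\{w^{1/2}|c^\top(\check\xi-\xi_t)|+o(1),2T\}.$$
For each $N$, choose a parameter whose risk is at least the prior average. ∎

**Lemma 4.** *Let $H_l=\Psi_l\Psi_l^\top-I$. Its diagonal entries are bounded by $C/K_l$. Each off-diagonal entry has conditional mean zero given any single $U_a$. For nonrandom positive semi-definite matrices $G$ and $G'$,*
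$$\mathrm E\operatorname{tr}(GH_lG'H_l)\le CK_l^{-1}\operatorname{tr}G\operatorname{tr}G'.$$

*Proof.* The vector $(\psi(K_lu-j))_j$ has unit length and at most two nonzero entries. Its mean has entries $O(1/K_l)$. This gives the diagonal bound, and centering gives the second assertion.

Two uncentered vectors are orthogonal unless their arguments are within $2/K_l$ of each other. Hence the off-diagonal entries have a common variance $\sigma_l^2\le C/K_l$. Entries belonging to different unordered pairs are uncorrelated.

Split $H_l$ into its off-diagonal and diagonal parts. The trace is at most twice the sum of the corresponding traces for the two parts. For the off-diagonal part, the expectation is
$$\sigma_l^2\sum_{a\ne a'}(G_{aa}G'_{a'a'}+G_{aa'}G'_{aa'}).$$
For the diagonal part, it is at most $CK_l^{-2}\sum_{a,a'}|G_{aa'}G'_{aa'}|$. The result follows from $\sum_{a,a'}|G_{aa'}G'_{aa'}|\le\operatorname{tr}G\operatorname{tr}G'$. ∎

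### B.4. Proof of Theorem 2

*Upper bounds.* For $b\ge1$ we have $\tau=1$, $\operatorname{tr}(WVW)\le\omega$ and $\omega\ge\omega_*/b$. Therefore, for large $N$,
$$\kappa\le2\omega^{-q}/(b\lambda_*)\le2b^{q-1}.$$
Theorem 1(i) gives (i).

Under (3.4), choose $b\to\infty$ with $F(2b\lambda_*)\sim\omega_*$. Then $\omega\sim\omega_*$ and $\kappa\to0$. With $\lambda=b\lambda_*$,
$$0\le\omega-\operatorname{tr}(WVW)=\lambda\operatorname{tr}W^2\le2\{F(\lambda)-F(2\lambda)\}=o(\omega).\tag{B.7}$$
Theorem 1(iii) gives the limit law in (iii).

*Lower bounds.* Take $w=\omega_*$, so that $\lambda_*w=K$. Condition (3.3) forces $v_1=\lambda_{\min}(V)>0$.

If $v_1\ge\lambda_*$, then $F(0)\le2w$. Otherwise, $1/(2v_1)\le F(v_1)\le Cw(\lambda_*/v_1)^{1/2}$, so $v_1^{-1/2}\le Cw\lambda_*^{1/2}$. Hence $F(0)\le2F(v_1)\le CKw$. Thus (B.6) holds in both cases.

Fix $\epsilon\in(0,1/2]$ and put $W_l=(V+\mu_lI)^{-1}$. Then
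$$V+\Gamma\ge W_l^{-1/2}\big(I+\mu_lW_l^{1/2}H_lW_l^{1/2}\big)W_l^{-1/2}.$$
Let $\nu_l$ be the number of eigenvalues of $\mu_lW_l^{1/2}H_lW_l^{1/2}$ below $-\epsilon$. By Lemma 4 and (3.3),
$$\mathrm E\nu_l\le C\epsilon^{-2}\mu_l^2F(\mu_l)^2/K_l\le C\epsilon^{-2}\mu_lwb^{1/(2s)}2^{-l}.\tag{B.8}$$
There is a positive semi-definite matrix $R_l$ of rank $\nu_l$, depending only on $U$, such that
$$V+\Gamma+R_l\ge(1-\epsilon)W_l^{-1}.$$
In particular, at most $\nu_l$ eigenvalues of $V+\Gamma$ lie below $(1-\epsilon)\mu_l$. None lies below $\mu_{l_*+1}$.

The matrix $G=(V+\Gamma)^{-1}-(V+\Gamma+R_0)^{-1}$ has rank at most $\nu_0$ and satisfies $0\le G\le(V+\Gamma)^{-1}$. Its trace is therefore at most the sum of the $\nu_0$ largest eigenvalues of $(V+\Gamma)^{-1}$. Grouping these eigenvalues by level gives
$$\operatorname{tr}G\le2\nu_0/\mu_0+2\sum_{l\le l_*}\nu_l/\mu_{l+1}.$$
Now $(V+\Gamma)^{-1}\le(1-\epsilon)^{-1}W_0+G$, and $\mathrm E(x^\top Gx|U)\le C\operatorname{tr}G$. By (B.8),
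$$\frac{\mathcal I}{w}\le\frac{v+o(1)}{1-\epsilon}\,\frac{F(b\lambda_*)}{\omega_*}+C\epsilon^{-2}b^{1/(2s)},$$
where $C$ does not depend on $b$, $\epsilon$ or $T$.

Taking $b=T=1$ and $\epsilon=1/2$, Lemma 3 bounds a truncated risk away from zero, which proves (ii). Under (3.4), let $b\to0$, then $\epsilon\to0$, and then $T\to\infty$. This proves (iii). ∎

### B.5. Proof of Theorem 3

Put $w=F(0)$. If $\omega_*\sim w$, then (3.3) holds. Convexity gives $w-F(b\lambda_*)\le\max(1,b)(w-\omega_*)$, so (3.4) holds too. Theorem 2(iii) then proves attainability.

For the lower bounds, (B.6) is immediate. Write $\mu=\mu_0$, $H=H_0$ and $W_0=(V+\mu I)^{-1}$. We have $V+\Gamma\ge V+\mu(I+H)\ge V$. Applying the resolvent identity twice gives
$$(V+\Gamma)^{-1}\le W_0-\mu W_0HW_0+\mu^2W_0HV^{-1}HW_0.$$
The matrix $\mathrm E(xx^\top|U)$ is diagonal, and its $a$th entry is a bounded function of $U_a$. By Lemma 4, the off-diagonal entries of $H$ contribute nothing to $\mathrm E\,x^\top W_0HW_0x$. The same lemma bounds the remaining terms, giving
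$$\mathcal I\le\{v+o(1)\}F(\mu)+CK_0^{-1}(1+\mu w)\,\mu\operatorname{tr}W_0^2.$$
Here $\mu\operatorname{tr}W_0^2\le w-F(\mu)$ and $\mu w/K_0=b^{1+1/(2s)}/c_0$. For a small fixed $b$, it follows that
$$\mathcal I\le vw-\tfrac v2\{w-F(\mu)\}+o(w).\tag{B.9}$$
Lemma 3 with $T\to\infty$ now gives $\mathcal R(\check\xi;w)\ge1/v$.

Suppose that $\omega_*\le(1-\epsilon)w$ along a subsequence, where $0<\epsilon\le1/2$. If $\lambda_*\le2w^{-q}$, then $F(2w^{-q})\le\omega_*$. Otherwise, $F(2w^{-q})<(2w^{-q})^{-1/q}\le w/2$. In both cases convexity yields $w-F(\mu)\ge b\epsilon w/2$.

Applying (B.9) and Lemma 3 along the subsequence gives
$$\mathcal R(\check\xi;w)\ge\{v(1-b\epsilon/4)\}^{-1}>1/v.\qquad∎$$

### B.6. Proof of Theorem 4

Let $\ell_a$ be the distance from $t_a$ to the nearest other visit $t_{a'}$ of the same subject. Its density is at most $Cm_i$.

Add independent $\mathrm N(0,\lambda)$ noise to every error. The reciprocal of $(V+\lambda I)^{-1}_{aa}$ is then the conditional variance of the $a$th noisy error given the others. Hence
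$$\lambda+1/(V^{-1})_{aa}\le1/(V+\lambda I)^{-1}_{aa}\le2\lambda+\mathrm E(e_a-e_{a'})^2.\tag{B.10}$$
By (4.1), $F(\lambda)\asymp\sum_a\chi(\ell_a)$, where $\chi(x)=(x^\alpha+\lambda)^{-1}$.

Since $\lambda F(\lambda)$ is nondecreasing, $F(\bar\lambda)\asymp\bar\lambda^{-1/q}$ implies $\lambda_*\asymp\bar\lambda$ and $\omega_*\asymp\bar\lambda^{-1/q}$. It therefore suffices to find such a $\bar\lambda$.

*The case $\alpha<1$.* The density bound gives $F(0)=O_P(\sum_im_i^{1+\alpha})$. At least half of each subject's distances $\ell_a$ are at most $4|\mathcal T|/m_i$. Also, $\bar\lambda=(\sum_im_i^{1+\alpha})^{-q}\le\min_im_i^{-\alpha}$. Hence $F(0)\asymp F(\bar\lambda)\asymp\bar\lambda^{-1/q}$, which gives the rate and (3.3).

*The case $\alpha\ge1$.* Define
$$G=\sum_i\sum_{j\ne k}\chi(|t_{ij}-t_{ik}|)\,1\{|t_{ij}-t_{ik}|\le1/m_i\}.$$
Distances $\ell_a>1/m_i$ contribute at most $\sum_im_i^{1+\alpha}$ to $\sum_a\chi(\ell_a)$. Pairs in which $t_{ik}$ is not the visit nearest to $t_{ij}$ contribute at most $C\sum_im_i^3\int_0^{1/m_i}x^{1-\alpha}dx$ to $\mathrm EG$. Therefore
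$$\sum_a\chi(\ell_a)=G+O_P(\Pi^{(1+\alpha)/2}).$$

The density $f_1$ of $|t_{11}-t_{12}|$ is bounded and continuous at zero, with $f_1(0)=2\int f_T^2$. We have
$$\mathrm EG=\sum_im_i(m_i-1)I_i,\qquad I_i=\int_0^{1/m_i}\chi f_1.$$
Note that $m_i\le2\Pi^{1/2}$. The following estimates are uniform in $i$.

- For $\alpha>1$ and $\lambda=\bar\lambda=\Pi^{-2s\alpha/(2s+\alpha)}$, we have $I_i\asymp\lambda^{1/\alpha-1}$.
- For $\alpha=1$ and any sequence with $\{\Pi(\log\Pi)^{1/2}\}^{-1}\le\lambda\le\Pi^{-3/4}$, we have $I_i\sim f_1(0)\log\{1/(m_i\lambda)\}\asymp\log\Pi$.

In both cases $\lambda\mathrm EG\to\infty$ and $\Pi^{(1+\alpha)/2}=o(\mathrm EG)$. The variance formula for U-statistics gives
$$\operatorname{Var}G\le C\sum_i(m_i^2I_i/\lambda+m_i^3I_i^2)=o\{(\mathrm EG)^2\}.$$
Consequently,
$$\sum_a\chi(\ell_a)\sim G\sim\mathrm EG.\tag{B.11}$$
This gives the stated orders of $\omega_*$, with $\bar\lambda=(\Pi\log\Pi)^{-q}$ when $\alpha=1$.

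It remains to check (3.3). For $\alpha=1$, we have $1/\min_a\ell_a=O_P(\Pi)$. Applying (B.11) at $\lambda=\{\Pi(\log\Pi)^{1/2}\}^{-1}$ gives $F(0)=O_P(\omega_*)$, which suffices. For $\alpha>1$,
$$\sup_{\lambda\le C\bar\lambda}\lambda^{1/2}F(\lambda)\le C\sum_a\min(\ell_a^{-\alpha/2},\bar\lambda^{1/2}\ell_a^{-\alpha}).$$
The right side has mean $O(\Pi\bar\lambda^{1/\alpha-1/2})=O(\bar\lambda^{1/2-1/q})$. This proves (i).

*Proof of (ii).* Order each subject's visits by time and put $\varsigma=2\phi\sigma^2$. The matrix $V^{-1}$ is tridiagonal. A gap $x$ contributes $\sigma^{-2}/(e^{2\phi x}-1)$ to the two adjacent diagonal entries, which have baseline $\sigma^{-2}$. The corresponding off-diagonal entry is $-\sigma^{-2}/(2\sinh\phi x)$. Hence
$$\|V^{-1}-\mathcal L/\varsigma\|\le C,\tag{B.12}$$
where $\mathcal L$ is the Laplacian of the visit paths with edge weights $1/x$.

Let $\ell_a^\pm$ be the gaps adjacent to $t_a$, omitting a missing one. By (B.10), (B.12) and subadditivity of $y\mapsto y/(1+\lambda y)$,
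$$\frac1{\varsigma\ell_a+2\lambda}\le(V+\lambda I)^{-1}_{aa}\le C+\sum_\pm\frac1{\varsigma\ell_a^\pm+\lambda}.$$
The sum of the upper bounds is at most $G/\varsigma+O(\Pi)$, with $\lambda$ replaced by $\lambda/\varsigma$ in $G$. Constant factors in $\lambda$ do not affect (B.11). So, in the range of $\lambda$ above,
$$F(\lambda)\sim\frac{\int f_T^2}{\phi\sigma^2}\sum_im_i(m_i-1)\log\frac1{m_i\lambda}.\tag{B.13}$$
This gives (3.4) and the formula for $\omega_*$. Since $\|V^{-1}\|=O_P(\Pi)$, we have $F(0)\sim F(\lambda)$ at $\lambda=\{\Pi(\log\Pi)^{1/2}\}^{-1}$. This gives the second formula.

*Proof of (iii).* The spectral densities of any two AR(1) processes have a bounded ratio. Hence $V\le CR$ and $\tau=O(1)$. Formula (B.13), applied to $R$, gives $\omega\sim\phi\sigma^2\omega_*$. Thus $\kappa\le C(\Pi/\omega)^q\to0$.

Put $R'=\phi\sigma^2R$ and $E=V^{-1}-R'^{-1}$. By (B.12), $\|E\|\le C$. Moreover,
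$$V=R'-R'ER'+R'EVER',\qquad\|WR'\|\le C,\qquad\operatorname{tr}V=O(N).$$
It follows that
$$\operatorname{tr}(WVW)=\phi\sigma^2\operatorname{tr}(WRW)+O(N).$$
Here $N\le\Pi=o_P(\omega)$. Also, $\operatorname{tr}(WRW)\sim\omega$, by (B.7) and (B.13) applied to $R$. Theorem 1(iii) therefore holds with $\sigma_W^2=\phi\sigma^2$, conditionally on the times along almost surely convergent subsequences. This proves (iii). ∎
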